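\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Ss}{\mathbb{S}^{d-1}_*}
\newcommand{\cP}{\mathcal{P}}

\title[The sharp monomial CKN inequality]{The sharp monomial Caffarelli--Kohn--Nirenberg inequality as a consequence of Sobolev's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pagliarin's theorem on the optimal constant and the optimizers of the monomial Caffarelli--Kohn--Nirenberg inequality in the Felli--Schneider range. We deduce it from the sharp Sobolev inequality of Cabr\'e and Ros-Oton by calculus in one variable, without curvature, compactness or elliptic regularity. The hypotheses $n>4$ and $A_d=0$ are removed.
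\end{abstract}

\maketitle

\section{Introduction}

Given $A\in[0,\infty)^d$, write
\[
x^A:=\prod_{i=1}^d|x_i|^{A_i},\qquad \R^d_*:=\{x\in\R^d: x_i>0\text{ whenever }A_i>0\},\qquad D:=d+\sum_{i=1}^dA_i .
\]
Cabr\'e and Ros-Oton \cite[Theorem 1.3]{CR} showed that, if $D>2$,
\begin{equation}\label{sob}
\left(\int_{\R^d_*}|f|^{\frac{2D}{D-2}}x^Adx\right)^{\frac{D-2}{D}}\le C\int_{\R^d_*}|\nabla f|^2x^Adx\qquad\forall f\in C^1_c(\R^d),
\end{equation}
and that the best constant is the one for which $(1+|x|^2)^{-(D-2)/2}$ gives equality. For $A=0$ this is the theorem of Aubin \cite{Au} and Talenti \cite{Ta}. Inserting powers of $|x|$, as Caffarelli, Kohn and Nirenberg did in \cite{CKN}, leads to the monomial CKN inequality
\begin{equation}\label{ckn}
\left(\int_{\R^d_*}\frac{|f|^p}{|x|^{bp}}x^Adx\right)^{2/p}\le C\int_{\R^d_*}\frac{|\nabla f|^2}{|x|^{2a}}x^Adx\qquad\forall f\in C^\infty_c(\R^d\setminus\{0\}).
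\end{equation}
Its optimizers need not be radial. For $A=0$, Felli and Schneider \cite{FS} found the region where the radial candidates are unstable, and Dolbeault, Esteban and Loss \cite{DEL16} proved symmetry outside that region. Pagliarin \cite{Pa} extended the symmetry theorem to monomial weights.

The proof in \cite{Pa} follows the $\Gamma$-calculus approach of Dupaigne, Gentil and Zugmeyer \cite{DGZ}. It builds minimizers of subcritical problems and applies an integrated curvature dimension condition to their Euler--Lagrange equation. Justifying this takes Schauder estimates for degenerate operators, a Moser iteration, heat kernel bounds and gradient estimates near $0$ and $\infty$. We show here that the theorem follows from \eqref{sob} by a direct argument, in three steps.
\begin{enumerate}
\item Inequality \eqref{sob} in $\R^{d+1}$, applied to one explicit function, gives a Gagliardo--Nirenberg inequality on the weighted sphere.
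\item Applying that inequality to shifted functions, and averaging over the shift, lowers its exponent. The resulting constant matches the Felli--Schneider condition.
\item Using the result on each sphere $\{|x|=r\}$, and completing a square in the radial variable, gives the optimal constant and the equality cases together.
\end{enumerate}

Several earlier works are related to ours. On the round sphere, the inequality of the first step is due to Wang and Zhang \cite[Theorem 3.2]{WZ1}. In \cite{WZ2} they derive it by adding two dimensions, adapting an idea of Bakry \cite[\S 6.10]{BGL}, and our Lemma \ref{lift} is their argument in stereographic coordinates. They also treat lower exponents, but with a constant that is too weak for our purpose (Remark \ref{compare}). The third step is a one-dimensional form of the transport method of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The idea of combining an inequality on the line with one on the sphere appears in \cite{DEL12}, where it gives part of the symmetry range for $A=0$. We have not found the second step, or this use of the spherical inequality, in the literature.

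Two recent papers treat the whole range for $A=0$ in other ways. Bou Dagher and Dolbeault \cite{BD} use a nonlinear flow, which they justify when the parameter $n$ below is an integer. Fan, Li and Zhang \cite{FLZ} cover general powers of the gradient by solving a weighted isoperimetric problem, using geometric measure theory and Bochner's formula.

We now fix the parameters, keeping the notation of \cite{Pa}. Throughout, functions are real valued, $d\ge2$, and
\begin{equation}\label{hyp}
0\le b-a<1,\qquad a<\frac{D-2}{2},\qquad n:=\frac{D}{1+a-b}>2 .
\end{equation}
Thus $n\ge D$, with equality only if $a=b$. Set $p:=\frac{2n}{n-2}$ and $\alpha:=1+a-\frac{bp}2$. Then
\begin{equation}\label{rel}
D-bp=\alpha n,\qquad D-2-2a=\alpha(n-2),
\end{equation}
and in particular $\alpha>0$. Let $k$ be the number of nonzero $A_i$. An optimizer is a nonzero function that gives equality in \eqref{ckn} with the optimal constant, and that lies in the completion of $C_c^\infty(\R^d\setminus\{0\})$ for the norm defined by the right-hand side.

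\begin{theorem}\label{main}
Assume \eqref{hyp} and
\begin{equation}\label{FS}
\alpha^2\le\frac{D-1}{n-1}.
\end{equation}
Then \eqref{ckn} holds, with optimal constant
\[
C_{opt}=\frac{4}{\alpha^2n(n-2)Z^{2/n}},\qquad
Z=\frac{D\sqrt\pi}{\alpha}\,\frac{\prod_{i=1}^d\Gamma\big(\frac{A_i+1}2\big)}{2^k\,\Gamma\big(1+\frac D2\big)}\,\frac{\Gamma\big(\frac n2\big)}{\Gamma\big(\frac{n+1}2\big)} .
\]
The functions
\begin{equation}\label{opt}
f(x)=\pm\big(c_1+c_2|x|^{2\alpha}\big)^{-\frac{n-2}2},\qquad c_1,c_2>0,
\end{equation}
are optimizers. If $(a,b)\neq(0,0)$, there are no others.
\end{theorem}

This contains \cite[Theorem 1.1]{Pa}. That theorem also assumes $n>4$ and $A_d=0$ (which, with \eqref{FS}, forces $d\ge 2$), and it classifies the optimizers when $n>D$. The case in which every $A_i$ is positive was left open there; in that case we do not claim that \eqref{FS} is necessary for symmetry.

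\begin{remark}
For $a=b=0$, translations in the directions with $A_i=0$ produce further optimizers; see Nguyen \cite{Ng}. For $A=0$, our argument derives the symmetry of optimizers proved in \cite{DEL16} from the Aubin--Talenti theorem. Unlike \cite{DEL16}, it says nothing about critical points that are not optimizers.
\end{remark}

Section \ref{sec2} sets up the problem on a cylinder and carries out the first two steps. Section \ref{sec3} contains the third. Two routine approximations are postponed to the Appendix. The only result we take from the literature is \eqref{sob} with its best constant.

\section{Functional setting and inequalities on the sphere}\label{sec2}

Let $\Ss:=\Sph\cap\R^d_*$, which is connected. Let $\omega:=\int_{\Ss}\theta^Ad\theta$, and let $\mu$ be the probability measure $\omega^{-1}\theta^Ad\theta$ on $\Ss$. We abbreviate
\[
m:=D-1,\qquad N:=n-1,\qquad \kappa:=\frac{n-2}2,\qquad q:=1+\frac p2=\frac N\kappa .
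\]
Thus $N\ge m\ge1$, $N>1$ and $2<q<p$. In polar coordinates $x=r\theta$ we have $x^Adx=\omega\,r^mdr\,d\mu$.

\subsection{The cylinder}
As in \cite{CW}, write $f(r\theta)=r^{-\alpha\kappa}u(s,\theta)$ with $s=\alpha\log r$. By \eqref{rel},
\begin{equation}\label{cyl}
\int_{\R^d_*}\frac{|f|^p}{|x|^{bp}}x^Adx=\frac\omega\alpha\iint|u|^pd\mu\,ds,\qquad
\int_{\R^d_*}\frac{|\nabla f|^2}{|x|^{2a}}x^Adx=\omega\alpha\,E(u),
\end{equation}
where, since the term $-2\kappa u\,\partial_su$ integrates to zero,
\[
E(u):=\iint\Big((\partial_su)^2+\kappa^2u^2+\alpha^{-2}|\nabla_\theta u|^2\Big)d\mu\,ds .
\]
The space in which optimizers are sought becomes the completion $\mathcal H$ of $C_c^\infty(\R\times\Sph)$ for the norm $E^{1/2}$. Let $H^1(\mu)$ be the completion of $C^\infty(\Sph)$ for the norm $(\int(v^2+|\nabla v|^2)d\mu)^{1/2}$. The weight is smooth and positive on $\Ss$, so both spaces consist of $H^1_{loc}$ functions. If $u\in\mathcal H$, then $u(\cdot,\theta)\in H^1(\R)$ for a.e.\ $\theta$ and $u(s,\cdot)\in H^1(\mu)$ for a.e.\ $s$. This follows from Fubini's theorem applied to a rapidly converging sequence of smooth functions.

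\subsection{Two consequences of Sobolev's inequality}

\begin{lemma}\label{lift}
For every positive $\Phi\in C^\infty(\Sph)$,
\begin{equation}\label{GN}
\int\big(|\nabla\Phi|^2+\Phi^2\big)\Phi^{-m-1}d\mu\ \ge\ \left(\int\Phi^{-m}d\mu\right)^{-2/m}\int\Phi^{-m-1}d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Call the three integrals $Q$, $I$ and $V$, in this order. On $\R^d\times\R$ define
\[
W(r\theta,y):=r\Phi(\theta)+\tfrac12\big((r-1)^2+y^2\big),\qquad F:=W^{-m/2}.
\]
Then
\[
|\nabla W|^2=|\nabla\Phi|^2+(\Phi+r-1)^2+y^2=|\nabla\Phi|^2+\Phi^2-2\Phi+2W .
\]
For $j=m$ and $j=m+1$, the substitution $r=e^{2\xi}$, $y=e^\xi\eta$ gives
\[
\int_0^\infty\!\!\int_\R W^{-j-1}r^m\,dy\,dr=\iint_{\R^2}\Big(\Phi+2\sinh^2\xi+\frac{\eta^2}2\Big)^{-j-1}2e^{\pm\xi}\,d\xi\,d\eta=\frac{2\pi}j\,\Phi^{-j}.
\]
For the last equality, replace $2e^{\pm\xi}$ by its even part $2\cosh\xi$ and use polar coordinates in the plane $(2\sinh\xi,\eta)$. Consequently
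\[
\int_{\R^d_*\times\R}F^{\frac{2(m+2)}m}x^Adx\,dy=\frac{2\pi\omega}{m+1}V,\qquad
\int_{\R^d_*\times\R}|\nabla F|^2x^Adx\,dy=\frac{\pi\omega m^2}{2(m+1)}\Big(Q+\frac2mI\Big).
\]
Apply \eqref{sob} to $F$ in $\R^{d+1}$, with exponents $(A,0)$ and hence with $m+2>2$ in place of $D$ (see \S\ref{app1}). Equality holds for $\Phi\equiv1$, because then $W=\frac12(1+r^2+y^2)$. Therefore
\[
Q+\frac2mI\ge\Big(1+\frac2m\Big)V^{\frac m{m+2}} .
\]
Multiplying $\Phi$ by a constant leaves \eqref{GN} unchanged and multiplies $Q/I$ by that constant. So we may assume $Q=I$, and the last inequality becomes $QI^{2/m}\ge V$.
\end{proof}

To vary the exponent, it is convenient to express inequalities through convex entropies (compare \cite{Ch}). By a \emph{density} we mean a positive $\rho\in C^\infty(\Sph)$ with $\int\rho\,d\mu=1$.

\begin{definition}
Let $\beta>0$ and let $\Lambda\ge0$ be continuous on $(0,\infty)$. We say that $\cP(\beta,\Lambda)$ holds if every density satisfies
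\[
\int\rho^{-1-\beta}|\nabla\rho|^2d\mu\ge m\int G(\rho)\,d\mu,\qquad\text{where}\quad G(\rho):=\int_1^\rho(\rho-z)\,z^{-1-\beta}\Lambda(z)\,dz .
\]
\end{definition}

Since $\int(\rho-1)d\mu=0$, one may use any $G$ with $G(1)=0$ and $G''(z)=z^{-1-\beta}\Lambda(z)$. For example, if $0<\beta\le1$,
\begin{equation}\label{Lam}
G(z)=\frac{z^{1+\beta}-z^{1-\beta}}\beta\qquad\text{corresponds to}\qquad\Lambda_\beta(z):=2+(1+\beta)(z^{2\beta}-1).
\end{equation}

\begin{lemma}\label{two}
Both $\cP(1/m,\Lambda_{1/m})$ and $\cP(2/m,2)$ hold.
\end{lemma}

\begin{proof}
Let $\rho$ be a density and $\Phi:=\rho^{-1/m}$. Then \eqref{GN} reads
\[
\frac1{m^2}\int\rho^{-1-1/m}|\nabla\rho|^2d\mu\ge\int\big(\rho^{1+1/m}-\rho^{1-1/m}\big)d\mu ,
\]
which is the first claim. For the second, put
\[
\lambda(t):=\left(\int(\Phi+t)^{-m}d\mu\right)^{-1/m},\qquad \ell(z):=\int_1^zw^{1-m}dw .
\]
We have $\lambda(0)=1$ and $\lambda'=\lambda^{m+1}\int(\Phi+t)^{-m-1}d\mu$. Hence \eqref{GN} for $\Phi+t$ says that
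\[
\int|\nabla\Phi|^2(\Phi+t)^{-m-1}d\mu\ge\frac d{dt}\left[\ell(\lambda(t))-\int\ell(\Phi+t)\,d\mu\right].
\]
As $t\to\infty$ we have $\lambda(t)=t+\int\Phi\,d\mu+O(1/t)$, so both terms in the bracket equal $\ell(t+\int\Phi\,d\mu)+O(t^{-m})$. Integration over $t\in(0,\infty)$ therefore gives
\[
\frac1m\int|\nabla\Phi|^2\Phi^{-m}d\mu\ge\int\ell(\Phi)\,d\mu .
\]
The left-hand side is $m^{-3}\int\rho^{-1-2/m}|\nabla\rho|^2d\mu$, and the function $G(z)=m^2\ell(z^{-1/m})$ satisfies $G(1)=0$ and $G''(z)=2z^{-1-2/m}$.
\end{proof}

For $m>2$, the property $\cP(2/m,2)$ is the usual sharp Sobolev inequality on the weighted sphere.

\subsection{Lowering the exponent}

\begin{lemma}\label{avg}
Let $0<\gamma<\beta$, and choose $c$ so that $d\nu:=c\,\sigma^{\beta-\gamma-1}(1+\sigma)^{-1-\beta}d\sigma$ is a probability measure on $(0,\infty)$. Then $\cP(\beta,\Lambda)$ implies $\cP(\gamma,\overline\Lambda)$, where
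\[
\overline\Lambda(z):=\int\Lambda\left(\frac{z(1+\sigma)}{1+z\sigma}\right)d\nu(\sigma).
\]
\end{lemma}

\begin{proof}
If $\rho$ is a density and $t>0$, then $(\rho+t)/(1+t)$ is a density. Apply $\cP(\beta,\Lambda)$ to it and cancel the factor $(1+t)^{\beta-1}$ from both sides:
\[
\int(\rho+t)^{-1-\beta}|\nabla\rho|^2d\mu\ge m\int\!\!\int_1^\rho(\rho-z)(z+t)^{-1-\beta}\Lambda\Big(\frac{z+t}{1+t}\Big)dz\,d\mu .
\]
Integrate against $c\,t^{\beta-\gamma-1}dt$ and use Tonelli's theorem. Under the substitution $t=z\sigma$, the measure $c\,(z+t)^{-1-\beta}t^{\beta-\gamma-1}dt$ becomes $z^{-1-\gamma}d\nu(\sigma)$. Using this on the right, and with $z=\rho$ on the left, we obtain $\cP(\gamma,\overline\Lambda)$.
\end{proof}

We can now prove the inequality that will be used on each sphere. Its norms are those of $L^p(\mu)$ and $L^q(\mu)$.

\begin{proposition}\label{slice}
Every nonzero $v\in H^1(\mu)$ belongs to $L^p(\mu)$ and satisfies
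\begin{equation}\label{key}
\int\Big(\frac Nm|\nabla v|^2+\kappa^2v^2\Big)d\mu\ \ge\ \kappa^2\left(\int|v|^qd\mu\right)^{-2/N}\int|v|^pd\mu .
\end{equation}
If $N>m$, equality holds only for constant $v$.
\end{proposition}

\begin{proof}
Put $\beta:=1/m$ and $\gamma:=1/N$, so that $\gamma\le\beta\le1$ and $\gamma<1$. We claim that every density satisfies
\begin{equation}\label{rem}
\int\rho^{-1-\gamma}|\nabla\rho|^2d\mu\ge m\int\Big(\frac{\rho^{1+\gamma}-\rho^{1-\gamma}}\gamma+R(\rho)\Big)d\mu ,
\end{equation}
where $R\ge0$ is continuous on $[0,\infty)$ and, if $N>m$, vanishes only at $1$.

For $N=m$ this is Lemma \ref{two}, with $R=0$. Let $N>m$. Applying Lemma \ref{avg} to the two statements of Lemma \ref{two} gives $\cP(\gamma,2)$ and $\cP\big(\gamma,\,2+(1+\beta)(K-1)\big)$, where
\[
K(z):=\int\left(\frac{z(1+\sigma)}{1+z\sigma}\right)^{2\beta}d\nu(\sigma)
\]
and $\nu$ is the measure attached to the pair $(\gamma,\beta)$. Their convex combination with weights $1-\gamma/\beta$ and $\gamma/\beta$ is
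\[
\cP(\gamma,\Lambda),\qquad \Lambda:=2+\frac\gamma\beta(1+\beta)(K-1).
\]
We compare $\Lambda$ with $\Lambda_\gamma$. Differentiating $K$ and then substituting $\sigma=t/z$, we find
\[
z^{1-2\gamma}K'(z)=2\beta c\,z^{\beta-\gamma}\int_0^\infty\Big(1+\frac tz\Big)^{\beta-1}(1+t)^{-2\beta-1}t^{\beta-\gamma-1}dt .
\]
Because $\gamma<\beta\le1$, this is strictly increasing in $z$. Thus $K$ is a strictly convex function of $z^{2\gamma}$. Moreover $K(1)=1$ and, in terms of Euler's Beta function,
\[
K'(1)=2\beta\int\frac{d\nu}{1+\sigma}=2\beta\,\frac{B(\beta-\gamma,2+\gamma)}{B(\beta-\gamma,1+\gamma)}=2\beta\,\frac{1+\gamma}{1+\beta}.
\]
A strictly convex function lies above its tangent, so for $z\ne1$
\[
K(z)-1>\frac{\beta(1+\gamma)}{\gamma(1+\beta)}\,(z^{2\gamma}-1),\qquad\text{that is,}\qquad\Lambda(z)>\Lambda_\gamma(z).
\]
In view of \eqref{Lam}, this proves \eqref{rem} with $R(\rho):=\int_1^\rho(\rho-z)z^{-1-\gamma}(\Lambda-\Lambda_\gamma)(z)\,dz$. This function extends continuously to $0$, since $\gamma<1$ and $\Lambda$ is bounded on $(0,1]$.

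Now let $v$ be smooth and positive with $\|v\|_q=1$, and take $\rho=v^q$. Then
\[
\rho^{1+\gamma}=v^p,\qquad\rho^{1-\gamma}=v^2,\qquad|\nabla v|^2=\frac{\kappa^2}{N^2}\,\rho^{-1-\gamma}|\nabla\rho|^2 .
\]
Insert these in \eqref{rem} and remove the normalization by homogeneity:
\begin{equation}\label{keyR}
\int\Big(\frac Nm|\nabla v|^2+\kappa^2v^2\Big)d\mu\ge\kappa^2\frac{\|v\|_p^p}{\|v\|_q^{p-2}}+\frac{\kappa^2}N\|v\|_q^2\int R\Big(\frac{|v|^q}{\|v\|_q^q}\Big)d\mu .
\end{equation}
By \S\ref{app2}, this extends to all nonzero $v\in H^1(\mu)$. Since $p-2=2q/N$, we obtain \eqref{key}. If $N>m$ and equality holds in \eqref{key}, the last term of \eqref{keyR} vanishes, so $|v|$ is constant. The equality then reduces to $\int|\nabla v|^2d\mu=0$, and $v$ is constant.
\end{proof}

\begin{remark}\label{compare}
On the round sphere, \cite[Corollary 1.4]{WZ2} gives \eqref{key} with $\frac{N-1}{m-1}$ in place of $\frac Nm$. In the next section that coefficient would cover only the range $\alpha^2\le\frac{D-2}{n-2}$, which is the range of the pointwise curvature dimension condition. The averaging in Lemma \ref{avg} is what reaches \eqref{FS}.
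\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec3}

Let $\Omega:=\int_\R\cosh^{-n}t\,dt$. We shall prove that
\begin{equation}\label{goal}
E(u)\ge\frac{n(n-2)}4\,\Omega^{2/n}\left(\iint|u|^pd\mu\,ds\right)^{2/p}
\end{equation}
for $u\in\mathcal H\cap L^p$. This class contains the test functions, so Fatou's lemma will then show that $\mathcal H\subset L^p$.

\subsection{The inequality}
Set
\[
M(s):=\int|u(s,\cdot)|^pd\mu,\qquad I(s):=\int|u(s,\cdot)|^qd\mu ,
\]
and normalize $u$ by $\int_\R M\,ds=\Omega$. Let $J$ be the open interval on which $0<\int_{-\infty}^sM<\Omega$. The function $u$ vanishes a.e.\ outside $J\times\Ss$, and from now on $s$ ranges over $J$. Define $\tau:J\to\R$ by
\[
\int_{-\infty}^{\tau(s)}\cosh^{-n}t\,dt=\int_{-\infty}^sM .
\]
This map is nondecreasing, onto and locally absolutely continuous. It satisfies
\begin{equation}\label{tau}
\tau'=M\cosh^n\tau,\qquad\int_J\phi(\tau)M\,ds=\int_\R\phi(t)\cosh^{-n}t\,dt\quad\text{for continuous }\phi\ge0 .
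\end{equation}

Put $h:=\kappa\sinh\tau$. Since $n>2$, \eqref{tau} shows that $\int_Jh^2M\,ds<\infty$. As $2(q-1)=p$, this means that $h|u|^{q-1}\in L^2$. We claim that
\begin{equation}\label{ibp}
-\iint h\,\partial_s|u|^q\,d\mu\,ds=\int_Jh'I\,ds .
\end{equation}
Indeed, truncate $h$ at the levels $\pm L$ and extend it by constants outside $J$. For the truncated function, \eqref{ibp} follows by integrating by parts on almost every line $\R\times\{\theta\}$. Now let $L\to\infty$, using dominated convergence on the left and monotone convergence on the right.

Expanding the square below and using \eqref{ibp}, we obtain the identity
\begin{equation}\label{square}
E(u)=\iint\big(\partial_su+h|u|^{q-2}u\big)^2d\mu\,ds+\int_JT(s)\,ds,
\end{equation}
where
\[
T(s):=\frac2q\,h'I-h^2M+\int\big(\alpha^{-2}|\nabla_\theta u|^2+\kappa^2u^2\big)d\mu .
\]
By \eqref{tau}, $\frac2qh'=\frac{2\kappa^2}NM\cosh^{N+2}\tau$. Hypothesis \eqref{FS} says that $\alpha^{-2}\ge N/m$, so Proposition \ref{slice} bounds the last integral. For a.e.\ $s$ with $M(s)>0$ we get
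\begin{align}
T&\ge\kappa^2M\Big(\frac2NI\cosh^{N+2}\tau+I^{-2/N}-\sinh^2\tau\Big)\label{T1}\\
&\ge\kappa^2M\Big(\Big(1+\frac2N\Big)\cosh^2\tau-\sinh^2\tau\Big)=\kappa^2M\Big(1+\frac2N\cosh^2\tau\Big).\label{T2}
\end{align}
The second step is the arithmetic-geometric mean inequality with weights $\frac2{N+2}$ and $\frac N{N+2}$, and it is an equality exactly when $I=\cosh^{-N}\tau$. Where $M(s)=0$ we have $T(s)=0$, so the final bound holds there as well.

Integrating the derivative of $\sinh t\,\cosh^{1-n}t$ gives $\int_\R\cosh^{2-n}t\,dt=\frac{N}{n-2}\,\Omega$. Hence \eqref{square} and \eqref{tau} yield
\[
E(u)\ge\kappa^2\Big(1+\frac2{n-2}\Big)\Omega=\frac{n(n-2)}4\,\Omega .
\]
This is \eqref{goal}, because $\frac2n+\frac2p=1$.

\subsection{The optimizers}
The function $u=\cosh^{-\kappa}(s-s_0)$ belongs to $\mathcal H$, as one sees by cutting it off. For this function $\tau=s-s_0$, the square in \eqref{square} vanishes, and \eqref{T1} and \eqref{T2} are equalities. So the constant in \eqref{goal} is optimal.

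Conversely, let $(a,b)\ne(0,0)$, and let a normalized $u$ give equality in \eqref{goal}. Then the square in \eqref{square} vanishes, and \eqref{T1} and \eqref{T2} are equalities for a.e.\ $s$ with $M(s)>0$.

If $N>m$, Proposition \ref{slice} shows that $u(s,\cdot)$ is constant for a.e.\ $s$. If $N=m$, then $a=b\neq0$, so $\alpha\ne1$ by \eqref{rel} and the inequality $\alpha^{-2}\ge N/m$ is strict. Equality in \eqref{T1} then forces $\nabla_\theta u=0$. In both cases $u=u(s)\in H^1(\R)$.

On $J$ we have $u'=-h|u|^{q-2}u$. Viewed as a linear equation with a continuous coefficient, this shows that $u$ has no zero in $J$. Equality in \eqref{T2} now gives $|u|=\cosh^{-\kappa}\tau$ on $J$. Thus $M=\cosh^{-n}\tau$, and $\tau'=1$ by \eqref{tau}. Since $\tau$ is onto, $J=\R$ and $u=\pm\cosh^{-\kappa}(s-s_0)$. In the original variables,
\[
f(x)=\pm2^\kappa\big(e^{s_0}+e^{-s_0}|x|^{2\alpha}\big)^{-\kappa},
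\]
and the nonzero multiples of these functions are exactly the functions \eqref{opt}.

\subsection{Computation of $C_{opt}$}
By \eqref{cyl} and \eqref{goal},
\[
C_{opt}=\frac{(\omega/\alpha)^{2/p}}{\omega\alpha}\cdot\frac4{n(n-2)\,\Omega^{2/n}}=\frac4{\alpha^2n(n-2)}\Big(\frac{\omega\,\Omega}\alpha\Big)^{-2/n}.
\]
Evaluate $\int_{\R^d_*}e^{-|x|^2}x^Adx$ in Cartesian and in polar coordinates, and substitute $w=\tanh t$ in $\Omega$. This gives
\[
\omega=\frac{D\prod_{i=1}^d\Gamma\big(\frac{A_i+1}2\big)}{2^k\,\Gamma\big(1+\frac D2\big)},\qquad
\Omega=\int_{-1}^1(1-w^2)^{\frac n2-1}dw=\sqrt\pi\,\frac{\Gamma\big(\frac n2\big)}{\Gamma\big(\frac{n+1}2\big)} .
\]
Hence $\omega\Omega/\alpha=Z$, and Theorem \ref{main} is proved.\qed

\section{Appendix}

\subsection{Sobolev's inequality applies to the function of Lemma \ref{lift}}\label{app1}
Write $X=(x,y)$. The function $W$ is positive and locally Lipschitz on $\R^{d+1}$. At infinity, $W\sim|X|^2/2$ and $|\nabla W|=O(|X|)$. So $F$ is locally Lipschitz and $F+|X||\nabla F|=O(|X|^{-m})$. The ball of radius $L$ has weighted volume proportional to $L^{m+2}$. Therefore a smooth cut-off between the radii $L$ and $2L$ changes both integrals in \eqref{sob} by $O(L^{-m})$. Finally, \eqref{sob} holds for compactly supported Lipschitz functions, by mollification and dominated convergence.

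\subsection{Extension of \eqref{keyR} to $H^1(\mu)$}\label{app2}
Let $v\ne0$, and take smooth $v_j\to v$ in $H^1(\mu)$ and almost everywhere. The functions $w_j:=(v_j^2+j^{-2})^{1/2}$ are smooth and positive, satisfy $|\nabla w_j|\le|\nabla v_j|$, and converge to $|v|$ in $L^2(\mu)$ and almost everywhere. So the upper limit of the left-hand side of \eqref{keyR} for $w_j$ is at most its value for $v$.

Since $\|w_j\|_q\le\|w_j\|_p$, the right-hand side is at least $\kappa^2\|w_j\|_p^2$. Thus $(w_j)$ is bounded in $L^p(\mu)$, and $v\in L^p(\mu)$. As $2<q<p$, H\"older's inequality gives $w_j\to|v|$ in $L^q(\mu)$. Fatou's lemma, applied to both terms on the right, yields \eqref{keyR} for $v$.

\end{document}
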